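\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Emission Bounds on Extra Time Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study theories in which only gravity propagates in extra time
dimensions. The known constraints allow a size of about
$10^{12}M_P^{-1}$ if the imaginary part of the Newtonian potential is
physical, and up to a millimeter if negative energy tachyons are removed
from the spectrum. We compute the rate at which a fermion emits tachyonic
Kaluza-Klein gravitons, with recoil treated exactly. In the first case the
rate grows with the tachyon mass, and stored electron beams exclude the
whole range of sizes described by the effective theory. In the second case
fast particles lose energy by Cherenkov emission. The neutrino observed by
KM3NeT then gives $L<3\times10^{-22}$~cm for a flat torus of any dimension
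and shape. If the neutrino is extragalactic, the curvature radius of an
infinite warped extra time must be below 160 Planck lengths. A parton model
estimate for cosmic rays improves both numbers by another order of
magnitude.
\end{abstract}

\maketitle

Extra times that are felt only by gravity have so far been weakly
constrained. Their Kaluza-Klein (KK) gravitons are tachyons, and the
exchange of these states makes the static potential complex. Following an
argument of Yndur\'ain \cite{ynd}, Dvali, Gabadadze and Senjanovi\'c
\cite{dgs} distinguished two possibilities. If the imaginary part is a
physical decay rate, nucleon stability limits the size of the extra times
to $L\lesssim10^{12}M_P^{-1}$, where $M_P=G_N^{-1/2}$. (The present limit
on invisible neutron decay \cite{sno} would improve this by about a factor
of twelve.) If instead the negative energy tachyons are unphysical, the
bound disappears and $L$ may be as large as a millimeter. What remains in
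that case is stellar cooling, as for extra space dimensions \cite{add,hr},
and this says nothing once $L$ is below about $10^{-13}$~cm.

Later work refined the static self-energies \cite{ms} and found the same
alternative for a warped extra time \cite{ck}. A warped extra time also
produces a cosmological bounce \cite{ss,mps}. Such models are in current
use, with the effect of the KK sector left as an open issue \cite{sen}.

In this note we strengthen the bounds under both interpretations. In place
of a static extended body we consider a single moving lepton, which can
emit a KK tachyon in empty space. We find that the first interpretation
leaves no allowed size at all. Under the second, the millimeter is replaced
by a length twenty orders of magnitude smaller.

Several ingredients are known. The emission of tachyons by stable particles
is an old idea \cite{fein,dk}, and two-body thresholds in a preferred frame
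were studied in \cite{rad}. Erdem and \"Un \cite{eu} noticed that a heavy
tachyonic photon does not decouple from the electron self-energy. They
avoided the effect by conservation of momentum along the extra time, which
does not hold for matter on a brane. Gravitational Cherenkov bounds are due
to Caves \cite{caves} and to Moore and Nelson \cite{mn}, who remarked that
they extend to KK states with subluminal phase velocity. Kiyota and
Yamamoto \cite{ky} treated $\omega^2={\bf k}^2+A|{\bf k}|^\alpha$ for small
departures from the light cone (see also \cite{kt}). Their energy loss
diverges at the tachyonic value $\alpha=0$, where that approximation fails.
What we add is the emission spectrum with exact kinematics for either sign
of the energy, lower bounds on its sum over the KK tower, and the resulting
constraints.

Let there be $q$ extra times $\tau$, with the metric
\begin{equation}
ds^2=a^2(\tau)\left[dt^2-(\delta_{ij}+\gamma_{ij})dx^idx^j\right]+d\tau^2 ,
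\end{equation}
and let the standard model be confined to $\tau=0$, where $a=1$. We take
$\gamma_{ij}$ to be transverse and traceless. These helicity $\pm2$
perturbations are gauge invariant and do not mix with the others at
quadratic order. Their Lagrangian is proportional to
$a^2[\dot\gamma_{ij}^2-(\nabla\gamma_{ij})^2]+a^4(\partial_\tau\gamma_{ij})^2$.
We expand in the solutions of
$-\partial_\tau(a^4\partial_\tau\psi)=\mu^2a^2\psi$, orthonormal with weight
$a^2$. For each canonically normalized mode this gives
\begin{equation}
{\cal L}=\frac12\left[\dot h_{ij}^2-(\nabla h_{ij})^2+\mu^2h_{ij}^2\right]
+\frac{c}{\bar M}\,h_{ij}T^{ij},\qquad
c=\frac{\psi(0)}{\psi_0(0)},
\label{lag}
\end{equation}
where $\psi_0$ is the zero mode and $\bar M^2=1/8\pi G_N$. The modes obey
$\omega^2={\bf k}^2-\mu^2$. They are tachyons, but their kinetic term has
the same sign as that of the ordinary graviton. We shall use only real
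$\omega$, so the exponentially growing modes play no role.

The geometry enters through a single function. Let $N(X)$ be the sum of
$c^2$ over the modes with $X/2<\mu\le X$, and define
\begin{equation}
g(X)=G_NX^2N(X).
\end{equation}
This is the dimensionless strength of KK gravity at the scale $X$. We
assume that (\ref{lag}) holds for masses up to a cutoff $\Lambda$ with
\begin{equation}
\Lambda\ge1~{\rm TeV},\qquad g(\Lambda)\ge10^{-20}.
\label{cutoff}
\end{equation}
The second condition is mild. In \cite{dgs} the cutoff is the fundamental
Planck scale and the number of modes is $(M_P/\Lambda)^2$, so that
$g(\Lambda)\sim1$.

On a flat torus $a=1$, and the masses are the lengths of the nonzero
vectors of the dual lattice, each counted with $c^2=1$. We define $1/L$ as
the smallest mass. For a product of circles $L$ is the largest radius. The
lattice splits into rays $v,2v,\dots$ with $v$ primitive. If
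$J|v|\le X<(J+1)|v|$, the multiples $jv$ with $(J+1)/2\le j\le J$ are
longer than $X/2$. Hence at least half of the modes up to $X$ are counted
in $N(X)$. Since the rays come in opposite pairs, we also have
\begin{equation}
g(X)\ge2G_NX^2\qquad\mbox{for }X\ge1/L ,
\label{torus}
\end{equation}
whatever the dimension and shape of the torus.

It remains to say which tachyons can be emitted. We take the KK modes to be
initially unpopulated, and write the Wightman function of each polarization
as $2\pi w(k)\delta(k^2+\mu^2)$. The complex potential of \cite{dgs,ms}
comes from the propagator $i/(k^2+\mu^2+i0)$, whose absorptive part
corresponds to $w(k)+w(-k)=1$. The mass shell is a single orbit of the
Lorentz group, so the only invariant choice is $w=1/2$. The only choice
without negative energies is $w=\theta(\omega)$, in some preferred frame.
We take
\begin{equation}
{\rm (I)}\quad w=\tfrac12,\qquad\qquad{\rm (II)}\quad w=\theta(\omega)
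\end{equation}
as the precise form of the two interpretations.\footnote{In case (I) the
rate is thus defined by the on-shell cut, which is gauge invariant. We do
not use an analytically continued pole mass, since graviton loops make a
pole mass gauge dependent \cite{cprs}. We check below that the cut
reproduces the width obtained from the complex potential. All rates are
computed to first order in $G_N$. Deep inside the excluded regions they are
so large that higher orders matter, and we assume, as usual, that these do
not restore free propagation.}

Consider now a spin-$1/2$ particle of mass $m$ and momentum
$p=(E,{\bf p})$. It emits a tachyon with momentum $k=(\omega,{\bf k})$ and
is left with $p'=p-k$. We set $c=1$ until we sum over the modes. The mass
shell conditions give $2p\cdot k=-\mu^2$ and $p\cdot p'=m^2+\mu^2/2$. The
component of ${\bf p}$ along ${\bf k}$ is therefore
$(E\omega+\mu^2/2)/|{\bf k}|$, and the transverse component obeys
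\begin{equation}
p_\perp^2=\frac{\mu^2}{\omega^2+\mu^2}
\left[E(E-\omega)-\frac{\mu^2}{4}\right]-m^2 .
\label{pperp}
\end{equation}
Emission is allowed exactly when this expression is non-negative. For an
amplitude ${\cal A}$ the rate is
\begin{equation}
\Gamma=\frac1{2E}\int\frac{d^3p'}{(2\pi)^32E'}\,
2\pi w\,\delta(k^2+\mu^2)\,|{\cal A}|^2
=\frac{1}{16\pi E|{\bf p}|}\int d\omega\,w\,|{\cal A}|^2 ,
\label{phase}
\end{equation}
where the delta function has fixed the angle between ${\bf p}$ and
${\bf p}'$. The matrix element of the stress tensor is
\begin{equation}
T^{\mu\nu}=\tfrac14\left(j^\mu P^\nu+j^\nu P^\mu\right),\qquad
j^\mu=\bar u(p')\gamma^\mu u(p),\qquad P=p+p' ,
\label{stress}
\end{equation}
and summing over the final spin and averaging over the initial one gives
\begin{equation}
\overline{j^\mu j^{\nu*}}=2\left(p^\mu p'^\nu+p^\nu p'^\mu\right)
-\mu^2\eta^{\mu\nu}.
\label{trace}
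\end{equation}

The helicity $\pm2$ polarizations are $e_ie_j$, with
${\bf e}\cdot{\bf k}={\bf e}\cdot{\bf e}=0$ and
${\bf e}\cdot{\bf e}^*=1$. For each of them
$|{\cal A}|=|{\bf e}\cdot{\bf p}|\,|{\bf e}^*\cdot{\bf j}|/\bar M$. Here
$|{\bf e}\cdot{\bf p}|^2=p_\perp^2/2$, and (\ref{trace}) gives
$\overline{|{\bf e}^*\cdot{\bf j}|^2}=2p_\perp^2+\mu^2$. Adding the two
helicities, we find
\begin{equation}
\frac{d\Gamma_2}{d\omega}
=\frac{w\,G_N}{2E|{\bf p}|}\;p_\perp^2\left(2p_\perp^2+\mu^2\right).
\label{master}
\end{equation}
The same result holds for a polarized particle such as a neutrino. The spin
dependent part of $j^\mu j^{\nu*}$ is antisymmetric and cancels between the
two helicities. For $m=0$ and $\mu\ll\omega<E$, the first term of
(\ref{master}) gives
$\omega\,d\Gamma_2=G_N\mu^4(E-\omega)^2d\omega/\omega^3$ at $w=1$, which is
the integrand found in \cite{ky}.

We shall also need the sum over all polarizations. Between conserved
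sources on the brane, the $(4+q)$-dimensional graviton propagator gives the
combination $T_{\mu\nu}T^{\mu\nu*}-|T^\mu_\mu|^2/(q+2)$ \cite{cprs}, for
any signature of the extra dimensions. From (\ref{stress}),
$T_{\mu\nu}T^{\mu\nu*}=(P^2j\cdot j^*+|j\cdot P|^2)/8$ and
$T^\mu_\mu=j\cdot P/2$. From (\ref{trace}),
$\overline{j\cdot j^*}=4m^2-2\mu^2$ and $\overline{|j\cdot P|^2}=4m^2P^2$,
with $P^2=4m^2+\mu^2$. Therefore
\begin{equation}
|{\cal A}|^2_{\rm all}=\frac{4m^2+\mu^2}{\bar M^2}
\left[\frac{q+1}{q+2}\,m^2-\frac{\mu^2}{4}\right].
\label{all}
\end{equation}
This is negative for $\mu\ge2m$. The reason is that the space orthogonal to
a spacelike $k$ contains a timelike direction, so the helicity $\pm1$
states have negative norm. Negative norm states were set aside in
\cite{dgs} as having no direct coupling to matter, but (\ref{all}) shows
that these ones do couple.

A theory with non-negative probabilities must dispose of those states in
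some way. We need not know how. As long as the helicity $\pm2$ modes
(\ref{lag}) are retained, the other channels can only add to the rate, and
(\ref{master}) is a lower bound.

Let us begin with case (I). In the rest frame of the emitter the tachyon
has energy $\omega_*=-\mu^2/2m$ and momentum
$k_*=\mu\sqrt{\mu^2+4m^2}/2m$. If the emitter has velocity $\beta$ and
Lorentz factor $\gamma$, the allowed energies lie between
$\omega_\pm=\gamma(\omega_*\pm\beta k_*)$. There is no threshold. Keeping
all polarizations, we obtain from (\ref{phase}) and (\ref{all})
\begin{equation}
\Gamma_{\rm all}=\frac{G_N\,\mu\,(\mu^2+4m^2)^{3/2}}{4m^2E}
\left[\frac{q+1}{q+2}\,m^2-\frac{\mu^2}{4}\right].
\label{gall}
\end{equation}
For a particle at rest and $\mu\ll m$ this becomes $\xi G_Nm^2\mu$, with
$\xi=2(q+1)/(q+2)$. The static potential of the same mode is
$V(r)=-\xi G_Nm^2e^{i\mu r}/r$. The self-energy $V(0)/2$ corresponds to the
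width $-{\rm Im}\,V(0)=\xi G_Nm^2\mu$, in agreement with (\ref{gall}).

For a rigid extended body this width is multiplied by the squared form
factor at momentum $\mu$. That is why static estimates become harmless at
small $L$. An electron has no such form factor, and the magnitude of
(\ref{gall}) grows as $\mu^6$ at large $\mu$.

The rate also grows when only the helicity $\pm2$ modes are counted. Write
(\ref{pperp}) as
$p_\perp^2=m^2(\omega_+-\omega)(\omega-\omega_-)/{\bf k}^2$, and use
$|{\bf k}|\le\gamma(k_*+\beta|\omega_*|)\le2\gamma k_*$. Then
\begin{equation}
\int_{\omega_-}^{\omega_+}p_\perp^2\,d\omega\ge
\frac{m^2}{4\gamma^2k_*^2}\,\frac{(2\gamma\beta k_*)^3}{6}
=\frac13\,m^2\gamma\beta^3k_* .
\end{equation}
We keep only the second term of (\ref{master}) and use $k_*\ge\mu^2/2m$.
The rate per unit proper time then satisfies
\begin{equation}
\gamma\,\Gamma_2\ge\frac{G_N\beta^2\mu^4}{24\,m}.
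\label{proper}
\end{equation}
Summed over the modes with $\Lambda/2<\mu\le\Lambda$, this is at least
$\beta^2g(\Lambda)\Lambda^2/384m$.

We apply this to an electron in a storage ring, with beam energy
$E_b=100$~GeV as at LEP. The frame in which the helicities are defined does
not matter. During at least half of each turn the electron velocity has a
non-positive projection on the velocity of that frame, and then
$\gamma\ge E_b/m$ and $\beta\simeq1$. Each emission removes the electron
from the beam, because $p\cdot p'\le2E_bE'$ implies
$E'\ge\mu^2/4E_b>600$~GeV. The beam lifetime in the laboratory is therefore
\begin{equation}
t_{\rm beam}\le\frac{768\,E_b}{g(\Lambda)\Lambda^2}
\simeq5\times10^{-6}~{\rm s}\;
\left(\frac{10^{-20}}{g(\Lambda)}\right)
\left(\frac{1~{\rm TeV}}{\Lambda}\right)^2 .
\label{beam}
\end{equation}
The LEP beams were stored for hours \cite{lep}.

Keeping the negative norm states does not help. In (\ref{gall}) a mode with
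$\mu>\Lambda/2$ contributes less than $-3G_N\mu^6/64m^2E$. Positive
contributions come only from $\mu<2m$, and each is below $12G_Nm^4/E$.
These light modes are no more numerous than the heavy ones, so there is no
cancellation. Probability would be violated at order one in a time much
shorter than (\ref{beam}).

The size $L$ does not appear in (\ref{beam}). We conclude that under the
conditions (\ref{cutoff}), \emph{case (I) is excluded for every size and
every number of extra times}.

We now turn to case (II), assuming that all transition probabilities are
non-negative. For $\omega\ge0$ the expression (\ref{pperp}) is largest at
$\omega=0$, where it equals ${\bf p}^2-\mu^2/4$, whenever it is positive at
all. A particle at rest in the preferred frame is thus stable, as
anticipated in \cite{dgs}. However, a particle with
\begin{equation}
|{\bf p}|>\mu/2
\end{equation}
radiates tachyons of positive energy and positive norm. These are the same
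states whose production in stars was considered in \cite{dgs}. For
$m,\mu\ll E$ the energy loss is dominated by $\omega\sim\mu$, and
(\ref{master}) gives
\begin{equation}
-\frac{dE}{dt}\simeq G_NE^2\int_0^\infty
\frac{\mu^4\,\omega\,d\omega}{(\omega^2+\mu^2)^2}
=\frac12\,G_N\mu^2E^2 .
\end{equation}

We need a version of this formula that holds up to $\mu=E$. Let $\mu\le E$
and $m^2\le E^2/80$, and keep only the quanta with $y=\omega/\mu\le1/2$.
Their energies and momenta are at most of order $\mu$, even if $E$ is far
above the cutoff. From (\ref{pperp}),
\begin{equation}
p_\perp^2\ge\frac45\left(\frac34-y\right)E^2-m^2
\ge\frac34\left(\frac34-y\right)E^2 .
\end{equation}
Since $d\Gamma_2/d\omega\ge G_Np_\perp^4/E^2$, it follows that
\begin{equation}
\int\omega\,d\Gamma_2\ge\frac{9}{16}\,G_N\mu^2E^2
\int_0^{1/2}y\left(\frac34-y\right)^2dy
=\frac{27}{2048}\,G_N\mu^2E^2>\frac{G_N\mu^2E^2}{80}.
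\end{equation}
Now fix an energy $E_0\ge9m$ and a scale $X\le\min(E_0,\Lambda)$, and sum
over $X/2<\mu\le X$. For every $E\ge E_0$ the mean energy loss obeys
\begin{equation}
-\frac{dE}{dt}\ge\frac{g(X)E^2}{320}\ge\lambda E,\qquad
\lambda\equiv\frac{g(X)E_0}{320}.
\label{loss}
\end{equation}

The loss is a random process and the initial energy is unknown, so we
convert (\ref{loss}) into a bound on a probability. Let $U(t)$ be the
expectation value of $E\,\theta(E-E_0)$. No emission increases
$E\,\theta(E-E_0)$, and an emission from a state with $E\ge E_0$ lowers it
by at least $\omega$. Hence $dU/dt\le-\lambda U$. A particle that starts
with energy $E_{\rm in}$ and travels a distance $D$ therefore satisfies
\begin{equation}
{\rm Prob}\,(E\ge E_0)\le\frac{U}{E_0}
\le\frac{E_{\rm in}}{E_0}\,e^{-\lambda D}.
\label{prob}
\end{equation}
Redshift and ordinary energy losses only strengthen this inequality.

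The KM3NeT event KM3-230213A is attributed to a neutrino with energy
between 72~PeV and 2.6~EeV at 90\% confidence level \cite{km3}, most likely
of extragalactic origin \cite{km3gal}. We set $E_0=7.2\times10^7$~GeV. For
the moment we assume that the preferred frame moves slowly relative to the
Earth, as the frame of the microwave background does. We regard a model as
excluded if $\lambda D\ge80$. By (\ref{prob}), fewer than one in $10^{23}$
of the emitted neutrinos would then arrive above $E_0$, even if they
started with $E_{\rm in}=M_P$. This gives
\begin{equation}
g(X)<\frac{2.56\times10^4}{E_0D}
\simeq2.3\times10^{-42}\left(\frac{1~{\rm Mpc}}{D}\right)
\qquad\mbox{for all }X\le\min(E_0,\Lambda).
\label{gbound}
\end{equation}

If $\Lambda\le E_0$, the choice $X=\Lambda$ contradicts (\ref{cutoff}).
Thus $\Lambda>E_0$, and we may put $X=E_0$. If $1/L\le E_0$, then
(\ref{torus}) gives $g(E_0)\ge2G_NE_0^2\simeq7\times10^{-23}$, which again
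contradicts (\ref{gbound}). Therefore, for any flat torus,
\begin{equation}
L<\frac1{E_0}\simeq2.7\times10^{-22}~{\rm cm}
\simeq1.7\times10^{11}M_P^{-1}.
\label{Lbound}
\end{equation}
This bound does not depend on where the neutrino came from. Throughout the
excluded range $1/\lambda$ is below 13~m, so a path of about a kilometer is
enough. In particular, the screening of Newton's law by extra times cannot
be seen in submillimeter experiments.

The inequality (\ref{gbound}) applies equally to warped geometries. It
excludes the solution of the hierarchy problem proposed in \cite{ck}. There
the first tachyon has both its mass and its inverse coupling $\bar M/c$
near a TeV, so that $g$ is within a few orders of magnitude of unity.

A more interesting example is a single brane in an infinite extra time,
with $a=e^{-|\tau|/\ell}$. This is the vacuum of the simplest bouncing
braneworld \cite{ss}, the one without an induced curvature term. The brane
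tension has magnitude $|\sigma|=3/(4\pi G_N\ell^2)$, and the bounce occurs
at the density $2|\sigma|$. The mode equation is the same as for an extra
space dimension \cite{rs,ck}. In terms of $z=\ell/a\ge\ell$ and
$\phi=a^{3/2}\psi$, the normalized solutions with $\partial_\tau\psi(0)=0$
are
\begin{equation}
\phi_0=\sqrt{\frac2\ell}\left(\frac{\ell}{z}\right)^{3/2},\qquad
\phi_\mu=\sqrt{\frac{\mu z}{f(x)}}\,
\bigl[Y_1(x)J_2(\mu z)-J_1(x)Y_2(\mu z)\bigr],
\end{equation}
where $x=\mu\ell$ and $f=J_1^2+Y_1^2$. On the brane the bracket equals
$2/\pi x$, by the Wronskian identity. The sum of $c^2$ over the modes thus
becomes an integral with density
\begin{equation}
n(\mu)=\frac{\phi_\mu(\ell)^2}{\phi_0(\ell)^2}
=\frac{2\ell}{\pi^2\,xf(x)} .
\end{equation}

The function $xf(x)$ is decreasing \cite{watson}. Hence $n(\mu)$ is
increasing, and the exclusion of case (I) holds here without change. For
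$x\ge1$ we have $xf(x)\le f(1)<0.81$. For $x\le1$ we have $|xJ_1|\le1/2$.
Since $(xY_1)'=xY_0$, the maximum of $|xY_1|$ in this range lies at the
first zero of $Y_0$, $x\simeq0.894$, and is below $0.79$. So $x^2f(x)<1$
for $x\le1$. Together these give $n(\mu)\ge(2\ell/\pi^2)\min(\mu\ell,1)$.
We use $\min(\mu\ell,1)\ge(\mu/X)\min(X\ell,1)$ and integrate from $X/2$ to
$X$, which yields
\begin{equation}
g(X)\ge\frac{3}{4\pi^2}\,G_NX^2\min\left(X^2\ell^2,\,X\ell\right).
\label{warp}
\end{equation}
If $\Lambda$ is the five-dimensional Planck scale $(\bar M^2/\ell)^{1/3}$,
and the curvature $1/\ell$ lies below it, then $g(\Lambda)\ge3/32\pi^3$, in
accord with (\ref{cutoff}).

The spectrum has no gap, so a small $\ell$ is not protected by a threshold.
At $X=E_0$ the prefactor in (\ref{warp}) is $2.6\times10^{-24}$. Comparison
with (\ref{gbound}) rules out $E_0\ell\ge1$, and then gives
\begin{equation}
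\ell<160\,M_P^{-1}\left(\frac{1~{\rm Mpc}}{D}\right)^{1/2},\qquad
|\sigma|>4\times10^{88}~{\rm g\,cm^{-3}}\left(\frac{D}{1~{\rm Mpc}}\right).
\label{lbound}
\end{equation}
For comparison, the range of tensions regarded as admissible in \cite{mps}
extends from $10^{22}$ to $10^{85}~{\rm g\,cm^{-3}}$. The whole of it is
excluded already for $D=1$~kpc. For an extragalactic source the bounce
cannot occur at a density below $10^{-5}M_P^4$.

Finally, cosmic rays allow one to go further, at the price of using the
parton model as in \cite{mn}. What follows is therefore an estimate.
Primaries above $10^{11}$~GeV are observed \cite{auger,ta}. Even if they
are iron nuclei, each nucleon carries at least $2E_0$, where now
$E_0\simeq9\times10^8$~GeV. Let $W$ be the probability that a nucleon,
probed at the scale $X$, contains a quark with more than half of its
momentum. By (\ref{loss}), a nucleon with $E\ge2E_0$ loses energy at a rate
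of at least $Wg(X)(E/2)^2/320\ge W\lambda E/2$. For $D=1$~Mpc the argument
above gives $g(X)\lesssim4\times10^{-43}/W$, and hence
\begin{equation}
L\lesssim2\times10^{-23}~{\rm cm}\simeq1.4\times10^{10}M_P^{-1},\qquad
\ell\lesssim\frac{0.4}{\sqrt W}\,M_P^{-1}.
\label{cr}
\end{equation}
The first bound requires only $W\gtrsim10^{-22}$.

At a few GeV, $W$ is several percent. Standard model evolution \cite{ap} up
to $10^9$~GeV reduces the large-$x$ quark distributions by roughly a factor
of ten, so $W\sim10^{-3}$ is a cautious value. The radius $\ell$ is then at
most of order ten Planck lengths, where a classical bulk geometry is no
longer meaningful. Moreover, these cosmic rays arrive from all over the
sky. For any velocity of the preferred frame some of them move against it,
and their energy and flight time in that frame exceed the values measured
on Earth. Thus (\ref{cr}) does not depend on the choice of that frame.

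Our results concern theories in which the helicity $\pm2$ KK gravitons of
real frequency exist as states. They do not constrain constructions that
have no such modes \cite{ik,bcky}, or a prescription with $w=0$, in which
no graviton can ever be emitted into the extra time. In case (II) they also
leave open a torus smaller than (\ref{cr}), whose tachyons are too heavy
for the particles considered here to emit.

\end{document}
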